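\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dP}{d_{\mathrm{P}}}
\newcommand{\dH}{d_{\mathrm{H}}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ObsDiam}{ObsDiam}
\DeclareMathOperator{\Var}{Var}

\title[A variational proof of the decomposition of pyramids]{A variational proof of the decomposition theorem for Gromov's pyramids}
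\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Miyamoto showed that every pyramid is, in exactly one way, a direct sum of a multiple of the maximal pyramid and at most countably many pyramids of finite observable diameter. We give a short proof. The ways of writing a given pyramid as a direct sum form a compact set, and the decomposition is found by minimizing the sum of the squared weights over this set. An inequality for the same quantity gives uniqueness. The classification of scale-invariant pyramids, on which the original proof rests, is not used and follows as a corollary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gromov~\cite[Chapter 3$\frac12_+$]{Gromov} built a convergence theory for \textit{mm-spaces}, that is, complete separable metric spaces with a Borel probability measure, on the concentration of measure phenomenon. In this theory the set $\X$ of isomorphism classes of mm-spaces is compactified by the space $\Pi$ of \textit{pyramids} (see~\cite{Shioya} and Section~2). A pyramid is a certain family of mm-spaces, and the largest one is $\X$ itself. Gigli, Suzuki and Vincini~\cite{GSV} have recently represented every pyramid by an extended metric measure space, in general not uniquely.

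To describe limits of spaces that break into regions drifting apart, Miyamoto~\cite{Miyamoto} introduced the following operation. Let $\PP_n$ be at most countably many pyramids, and let $a_n>0$ satisfy $\sum_n a_n=1$. The \textit{direct sum} $\sum_n\PP_n^{a_n}$ consists of the mm-spaces $X$ such that
\[
\mu_X=\sum_n a_n(f_n)_*\mu_{X_n}
\]
for some $X_n\in\PP_n$ and some 1-Lipschitz maps $f_n:X_n\to X$. We also allow summands of weight zero, which are simply omitted. Put
\[
\A:=\Big\{A=(a_n)_{n=1}^\infty \;\Big|\; a_1\ge a_2\ge\dots\ge0,\ \|A\|_1:=\sum_{n=1}^\infty a_n\le1\Big\},
\]
and for $A\in\A$ let $I_A:=\{n\in\N\mid a_n>0\}$, which may be empty, finite or infinite.

The purpose of this paper is to give simple proofs of the following three theorems, which are Theorems 1.1--1.3 of~\cite{Miyamoto}.

\begin{thm}\label{thm:sum}
Every direct sum of pyramids is a pyramid.
\end{thm}

A pyramid $\PP$ has \textit{finite observable diameter} if $\ObsDiam(\PP;-\kappa)<\infty$ for all $0<\kappa<1$ (see Definition~\ref{def:obs}).

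\begin{thm}[Decomposition]\label{thm:exist}
Every pyramid $\PP$ can be written as
\[
\PP=\X^{1-\|A\|_1}+\sum_{n\in I_A}\PP_n^{a_n},
\]
where $A=(a_n)\in\A$ and each $\PP_n$ is a pyramid of finite observable diameter.
\end{thm}

\begin{thm}[Uniqueness]\label{thm:unique}
Suppose that $A=(a_n)$ and $B=(b_m)$ belong to $\A$ and that
\[
\X^{1-\|A\|_1}+\sum_{n\in I_A}\PP_n^{a_n}=\X^{1-\|B\|_1}+\sum_{m\in I_B}\Q_m^{b_m},
\]
where all $\PP_n$ and $\Q_m$ are pyramids of finite observable diameter. Then there is a bijection $f:I_A\to I_B$ with $a_n=b_{f(n)}$ and $\PP_n=\Q_{f(n)}$ for all $n\in I_A$. In particular, $A=B$.
\end{thm}

The only earlier proof known to us is that of~\cite{Miyamoto}. It finds the weights first, by shrinking $\PP$ and applying to the limit the classification of scale-invariant pyramids due to Kazukawa, Nakajima and Shioya~\cite{KNS}. It then reconstructs the summands and shrinks once more to see that their observable diameters are finite. Uniqueness is proved there in stages. The weights are identified by a result of~\cite{EKM,KNS}, the summand $\X$ is removed by a cancellation lemma, and the other summands are matched by induction over the values of the weights.

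Our proofs of both existence and uniqueness use the single quantity
\[
\|A\|_2^2:=\sum_{n=1}^\infty a_n^2 .
\]
The expressions $\PP=\X^{1-\|A\|_1}+\sum_n\PP_n^{a_n}$ with \emph{arbitrary} pyramids $\PP_n$ form a compact set (Proposition~\ref{prop:cont}), so one of them minimizes $\|A\|_2^2$. A summand of infinite observable diameter could be split in two (Lemma~\ref{lem:split}), which would lower $\|A\|_2^2$. This proves existence. For uniqueness, an inclusion between two decompositions packs the weights of one into those of the other (Lemma~\ref{lem:match}). This gives an inequality between $\|A\|_2^2$ and $\|B\|_2^2$, and in the case of equality the packing is a bijection.

From the theory of mm-spaces we need only the general facts recalled in Section~2. No result of~\cite{Miyamoto,EKM,KNS,GSV} is used. We need neither rescaling, nor the theory of dissipation, nor the limit formula for the observable diameter, nor approximate Lipschitz maps.

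Several ideas are borrowed. From~\cite{Miyamoto} come the use of convex combinations of measurements, the tightness argument for Theorem~\ref{thm:sum}, and the passage to the limit in Lemma~\ref{lem:split}. The widely separated test spaces, the total variation estimate and the finite orbit argument of Section~\ref{sec:unique} also come from there. Continuity of the direct sum is shown in~\cite{Miyamoto} when the weights converge in $\ell^1$, and in~\cite{EKM,KNS} for termwise convergence when every $\PP_n$ consists of the one-point space. To cover the general case we use random rounding, as in Cassels' proof~\cite{Cassels} of the Shapley--Folkman--Starr theorem. The picture of separated pieces plus dust, and the way of cutting along a gap of small mass, belong to concentration-compactness~\cite{Lions,MV}. Optimizing a quadratic quantity over partitions is familiar from the proof of Szemer\'edi's regularity lemma. What is new here is the variational construction of the decomposition, the compactness behind it, and the sum-of-squares argument for uniqueness.

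Section~2 collects the background. Section~3 contains the proofs of Theorem~\ref{thm:sum} and of the continuity of direct sums. Theorems~\ref{thm:exist} and~\ref{thm:unique} are proved in Section~4.

\section*{Notation}
\begin{itemize}
\item $\N:=\{1,2,\dots\}$. For $A=(a_n)\in\A$ we put $a_0:=1-\|A\|_1$, and likewise $b_0:=1-\|B\|_1$.
\item $Z$ always denotes a complete separable metric space, and $P(Z)$ the space of Borel probability measures on $Z$ with the weak topology. The Prokhorov distance is $\dP$, and $\dTV(\mu,\nu):=\sup_E|\mu(E)-\nu(E)|$, where $E$ ranges over Borel sets.
\item For $E_n\subset P(Z)$ and $a_n\ge0$ with $\sum_na_n=1$, the \textit{Minkowski sum} is $\sum_na_nE_n:=\{\sum_na_n\nu_n\mid\nu_n\in E_n\}$.
\item A \textit{cube} is a space $[-R,R]^N$ with the $\ell^\infty$-metric, where $N\in\N$ and $R>0$.
\end{itemize}

\section{Preliminaries}

The material of this section is standard; our terminology is that of~\cite{Shioya}.

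\subsection{Metric measure spaces and the box distance}
For $\mu\in P(Z)$ we write $(Z,\mu)$ for the resulting mm-space. Two mm-spaces are identified if there is a measure-preserving isometry between the supports of their measures. An mm-space denoted by a single letter $X$ has measure $\mu_X$ and is assumed to equal $\supp\mu_X$. We write $Y\prec X$, and say that $X$ \textit{dominates} $Y$, if $\mu_Y=f_*\mu_X$ for some 1-Lipschitz map $f:X\to Y$.

Gromov's \textit{box distance} $\square$ is a separable metric on $\X$ (see~\cite[Chapter 4]{Shioya}). We use it only through the following statements.

\begin{lem}[{\cite[Proposition 4.12]{Shioya}}]\label{lem:box}
For $\mu,\nu\in P(Z)$,
\[
\square((Z,\mu),(Z,\nu))\le2\dP(\mu,\nu)\le2\dTV(\mu,\nu).
\]
\end{lem}

\begin{lem}[{\cite[Lemma 5.8]{GPW}, \cite[Theorem 3.1]{Lohr}}]\label{lem:embed}
If $\square(X_k,X)\to0$, then $X$ and all the $X_k$ embed isometrically in one complete separable metric space in such a way that $\mu_{X_k}\to\mu_X$ weakly.
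\end{lem}

\subsection{Pyramids}

\begin{dfn}
A \textit{pyramid} is a nonempty $\square$-closed set $\PP\subset\X$ such that every mm-space dominated by a member of $\PP$ is in $\PP$, and any two members of $\PP$ are dominated by a common member. Pyramids $\PP_k$ \textit{converge weakly} to $\PP$, written $\PP_k\to\PP$, if $\square(X,\PP_k)\to0$ for all $X\in\PP$ and $\liminf_k\square(X,\PP_k)>0$ for all $X\notin\PP$.
\end{dfn}

For an mm-space $X$, the set $\PP_X:=\{Y\in\X\mid Y\prec X\}$ is a pyramid. Every pyramid contains the one-point space $*$.

\begin{dfn}
The \textit{measurement} of a set $\PP\subset\X$ in $Z$ is
\[
\M(\PP;Z):=\{\mu\in P(Z)\mid (Z,\mu)\in\PP\}.
\]
\end{dfn}

If $\PP$ is a pyramid, then $\M(\PP;Z)$ contains all Dirac measures and is closed by Lemma~\ref{lem:box}. Moreover, push-forwards by 1-Lipschitz maps $Z\to Z'$ send it into $\M(\PP;Z')$. We have $\M(\X;Z)=P(Z)$ and
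\begin{equation}\label{eq:MX}
\M(\PP_X;Z)=\{f_*\mu_X\mid f:X\to Z\text{ is 1-Lipschitz}\}.
\end{equation}

\begin{thm}[{\cite[Proposition 5.5, Theorem 6.12]{Shioya}, \cite[Lemma 3.6, Theorem 3.7]{OS}}]\label{thm:Pi}
\leavevmode
\begin{enumerate}
\item Weak convergence is induced by a metric $\rho$ for which $\Pi$ is compact and $\rho(\PP_X,\PP_Y)\le\square(X,Y)$ for all $X,Y\in\X$.
\item $\PP_k\to\PP$ if and only if, for every cube $K$, the sets $\M(\PP_k;K)$ converge to $\M(\PP;K)$ in the Hausdorff distance induced by $\dP$. In particular, a pyramid is determined by its measurements in cubes.
\end{enumerate}
\end{thm}

It is convenient to replace $\dP$ in (ii) by a norm. For each cube $K$, fix a dense sequence $(g_j)_{j=1}^\infty$ in the unit ball of $C(K)$, and for a finite signed measure $\sigma$ on $K$ put
\[
\|\sigma\|_K^2:=\sum_{j=1}^\infty2^{-j}\Big(\int_K g_j\,d\sigma\Big)^2 .
\]
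This norm is at most $1$ on $P(K)$ and induces the weak topology there. Since $P(K)$ is compact, it gives the same Hausdorff convergence as $\dP$. Let $\dH$ be the Hausdorff distance for $\|\cdot\|_K$. By the triangle inequality, finite Minkowski sums of nonempty compact subsets of $P(K)$ satisfy
\begin{equation}\label{eq:Mink}
\dH\Big(\sum_i s_iE_i,\ \sum_i s_i'E_i'\Big)\le\sum_i\big(|s_i-s_i'|+\dH(E_i,E_i')\big).
\end{equation}

\begin{lem}[{cf.\ \cite[Lemma 7.14]{Shioya}}]\label{lem:approx}
For any sequence $(Y_k)$ in a pyramid $\PP$, there are $X_k\in\PP$ with $Y_k\prec X_k$ and $\PP_{X_k}\to\PP$.
\end{lem}

\begin{proof}
Take a dense sequence $(W_j)$ in $\PP$, and let $X_k\in\PP$ dominate $W_1,\dots,W_k$ and $Y_k$. Then $\{W_1,\dots,W_k\}\subset\PP_{X_k}\subset\PP$, which gives both conditions for weak convergence.
\end{proof}

\subsection{Observable diameter}

\begin{dfn}\label{def:obs}
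For $0<\kappa<1$ and $\lambda\in P(\R)$, let $\diam(\lambda;1-\kappa)$ be the infimum of the diameters of Borel sets of $\lambda$-measure at least $1-\kappa$. The \textit{$\kappa$-observable diameter} of a pyramid $\PP$ is
\[
\ObsDiam(\PP;-\kappa):=\sup\{\diam(\lambda;1-\kappa)\mid\lambda\in\M(\PP;\R)\}.
\]
\end{dfn}

Equivalently, it is the supremum of $\diam(f_*\mu_X;1-\kappa)$ over all $X\in\PP$ and all 1-Lipschitz functions $f:X\to\R$.

\section{Direct sum of pyramids}

\subsection{Direct sums as Minkowski sums}
For every $Z$ we have
\begin{equation}\label{eq:sum}
\M\Big(\sum_n\PP_n^{a_n};Z\Big)=\sum_na_n\M(\PP_n;Z).
\end{equation}
This restates the definition. For $\subset$, take $\nu_n:=(f_n)_*\mu_{X_n}$. For $\supset$, given $\mu=\sum_na_n\nu_n$, take $X_n:=(\supp\nu_n,\nu_n)$ and let $f_n$ be its inclusion in $\supp\mu$. By~\eqref{eq:sum}, the summands of a direct sum may be reordered, and a summand which is itself a direct sum may be expanded.

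\begin{proof}[Proof of Theorem~\ref{thm:sum}]
Let $\PP=\sum_n\PP_n^{a_n}$, with all $a_n>0$. Clearly $*\in\PP$. Composing the maps $f_n$ with a 1-Lipschitz map shows that $Y\prec X\in\PP$ implies $Y\in\PP$.

Let $X,Y\in\PP$. Write $\mu_X=\sum_na_n\mu_n$ and $\mu_Y=\sum_na_n\nu_n$ with $(X,\mu_n),(Y,\nu_n)\in\PP_n$. Some $W_n\in\PP_n$ dominates both of these spaces, say through $f_n$ and $h_n$. Give $X\times Y$ the maximum metric. Then $\pi_n:=(f_n,h_n)_*\mu_{W_n}$ lies in $\M(\PP_n;X\times Y)$. Hence $(X\times Y,\sum_na_n\pi_n)$ belongs to $\PP$, and it dominates $X$ and $Y$ through the projections.

By Lemma~\ref{lem:embed}, to show that $\PP$ is $\square$-closed it suffices to show that each $\M(\PP;Z)$ is closed. Suppose that $\mu_k=\sum_na_n\nu_{nk}\to\mu$ with $\nu_{nk}\in\M(\PP_n;Z)$. For each $n$ the sequence $(\nu_{nk})_k$ is tight, because $\nu_{nk}\le a_n^{-1}\mu_k$. By Prokhorov's theorem and a diagonal argument, we may assume that $\nu_{nk}\to\nu_n\in\M(\PP_n;Z)$ for every $n$. Testing against bounded continuous functions and using dominated convergence in $n$, we get $\mu=\sum_na_n\nu_n\in\M(\PP;Z)$.
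\end{proof}

\subsection{Continuity}
Give $\A$ the topology of termwise convergence. Then $\A$ is compact, and $\A\times\Pi^\N$ is compact and metrizable in the product topology. Every $A\in\A$ satisfies $a_n\le1/n$, so
\begin{equation}\label{eq:tail}
\sum_{n>m}a_n^2\le\frac1m\qquad(m\in\N).
\end{equation}
Therefore $A\mapsto\|A\|_2^2$ is continuous on $\A$. The function $\|A\|_1$ is not continuous, but the next proposition shows that the mass lost in a limit is absorbed by the summand $\X$.

\begin{prop}\label{prop:cont}
The map
\[
\Sigma:\A\times\Pi^\N\to\Pi,\qquad \Sigma\big(A,(\PP_n)\big):=\X^{a_0}+\sum_{n=1}^\infty\PP_n^{a_n},
\]
is continuous.
\end{prop}

\begin{proof}
Fix a cube $K$. By Theorem~\ref{thm:Pi}(ii), we must show that $E:=\M(\Sigma(A,(\PP_n));K)$ depends $\dH$-continuously on $(A,(\PP_n))$. For $m\in\N$ put
\[
E_m:=\Big(1-\sum_{n=1}^ma_n\Big)P(K)+\sum_{n=1}^ma_n\M(\PP_n;K).
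\]
Each $E_m$ depends continuously on $(A,(\PP_n))$, by Theorem~\ref{thm:Pi}(ii) and~\eqref{eq:Mink}. So it is enough to prove the uniform bound $\dH(E,E_m)\le m^{-1/2}$.

By~\eqref{eq:sum} we have $E\subset E_m$. Conversely, let
\[
\mu=\Big(a_0+\sum_{n>m}a_n\Big)\nu+\sum_{n=1}^ma_n\nu_n\in E_m,
\]
where $\nu\in P(K)$ and $\nu_n\in\M(\PP_n;K)$. Let $x_n$, $n>m$, be independent random points of $K$ with law $\nu$. Since $\M(\PP_n;K)$ contains all Dirac measures, the random measure
\[
\mu':=a_0\nu+\sum_{n=1}^ma_n\nu_n+\sum_{n>m}a_n\delta_{x_n}
\]
always lies in $E$. We have $\mu'-\mu=\sum_{n>m}a_n(\delta_{x_n}-\nu)$, so independence and~\eqref{eq:tail} give
\[
\mathbb{E}\,\|\mu'-\mu\|_K^2=\sum_{j=1}^\infty2^{-j}\sum_{n>m}a_n^2\Var_\nu(g_j)\le\frac1m .
\]
Thus $\|\mu'-\mu\|_K\le m^{-1/2}$ for some choice of the points.
\end{proof}

\section{Decomposition of pyramids}

\subsection{Decomposition}

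\begin{lem}\label{lem:split}
If a pyramid $\PP$ does not have finite observable diameter, then $\PP=\Q^c+\mathcal{R}^{1-c}$ for some pyramids $\Q,\mathcal{R}$ and some $0<c<1$.
\end{lem}

\begin{proof}
There are $0<\kappa<1$ and $\lambda_k\in\M(\PP;\R)$ with $\diam(\lambda_k;1-\kappa)>k^2$ for all $k\in\N$. By Lemma~\ref{lem:approx}, there are mm-spaces $X_k$ with $\PP_{X_k}\to\PP$ and 1-Lipschitz functions $f_k:X_k\to\R$ with $(f_k)_*\mu_{X_k}=\lambda_k$.

Given $k$, choose $s\in\R$ with $\lambda_k((-\infty,s))\le\kappa/2\le\lambda_k((-\infty,s])$. Since $\lambda_k([s,s+k^2])<1-\kappa$, we also have $\lambda_k((s+k^2,\infty))>\kappa/2$. The interval $[s,s+k^2]$ contains $k$ disjoint open intervals of length $k$, and one of them, say $(t,t+k)$, has $\lambda_k$-measure at most $1/k$. The closed sets
\[
U_k:=\{f_k\le t\},\qquad V_k:=\{f_k\ge t+k\}
\]
are at distance at least $k$. Each has measure at least $\kappa/2$, and their union $X_k'$ has measure at least $1-1/k$.

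Regard $U_k$, $V_k$ and $X_k'$ as mm-spaces with the normalized restrictions of $\mu_{X_k}$. Then $\dTV(\mu_{X_k},\mu_{X_k'})\le1/k$, so $\PP_{X_k'}\to\PP$ by Lemma~\ref{lem:box} and Theorem~\ref{thm:Pi}(i). Put $c_k:=\mu_{X_k'}(U_k)\in[\kappa/2,1-\kappa/2]$. By compactness, along a subsequence we have $c_k\to c\in(0,1)$, $\PP_{U_k}\to\Q$ and $\PP_{V_k}\to\mathcal{R}$ for some pyramids $\Q$ and $\mathcal{R}$.

Let $K$ be a cube. Once $k\ge\diam K$, a map $X_k'\to K$ is 1-Lipschitz if and only if its restrictions to $U_k$ and $V_k$ are. By~\eqref{eq:MX},
\[
\M(\PP_{X_k'};K)=c_k\M(\PP_{U_k};K)+(1-c_k)\M(\PP_{V_k};K).
\]
Passing to the limit with Theorem~\ref{thm:Pi}(ii) and~\eqref{eq:Mink}, we obtain $\M(\PP;K)=c\M(\Q;K)+(1-c)\M(\mathcal{R};K)$. By~\eqref{eq:sum}, the pyramids $\PP$ and $\Q^c+\mathcal{R}^{1-c}$ have the same measurement in every cube, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
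The fiber $\Sigma^{-1}(\PP)$ is compact by Proposition~\ref{prop:cont}. It is nonempty, since it contains $((1,0,0,\dots),(\PP,\PP,\dots))$. Let $(A,(\PP_n))$ minimize the continuous function $\|A\|_2^2$ on this fiber.

Suppose that $\PP_n$ does not have finite observable diameter for some $n\in I_A$, and write $\PP_n=\Q^c+\mathcal{R}^{1-c}$ by Lemma~\ref{lem:split}. Replace the summand $\PP_n^{a_n}$ by the two summands $\Q^{ca_n}$ and $\mathcal{R}^{(1-c)a_n}$, and sort the weights in nonincreasing order. By~\eqref{eq:sum} this gives another point of $\Sigma^{-1}(\PP)$. Its sum of squared weights is $\|A\|_2^2-2c(1-c)a_n^2$, which contradicts minimality.
\end{proof}

\subsection{Uniqueness}\label{sec:unique}

\begin{lem}\label{lem:match}
Let $A,B\in\A$, and suppose that
\[
\X^{a_0}+\sum_{n\in I_A}\PP_n^{a_n}\subset\X^{b_0}+\sum_{m\in I_B}\Q_m^{b_m},
\]
where the $\PP_n$ are pyramids and the $\Q_m$ are pyramids of finite observable diameter. Then there is a map $\varphi:I_B\to I_A$ such that
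\begin{enumerate}
\item $\sum_{m\in\varphi^{-1}(n)}b_m\le a_n$ for all $n\in I_A$;
\item $\PP_{\varphi(m)}\subset\Q_m$ whenever $b_m=a_{\varphi(m)}$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:approx}, choose $X_{nk}\in\PP_n$ with $\PP_{X_{nk}}\to\PP_n$ as $k\to\infty$. Let $Z_k$ be the disjoint union of the spaces $X_{nk}$, $n\in I_A$, and of $k$ extra one-point spaces. Call all of these spaces \textit{blocks}. Choose a base point in each block, and for $x,x'$ in different blocks with base points $o,o'$ put $d(x,x'):=d(x,o)+k+d(o',x')$. This makes $Z_k$ a complete separable metric space. Let $\sigma_k$ be the uniform probability measure on the extra points. By~\eqref{eq:sum} and the assumed inclusion,
\begin{equation}\label{eq:two}
a_0\sigma_k+\sum_{n\in I_A}a_n\mu_{X_{nk}}=b_0\nu_{0k}+\sum_{m\in I_B}b_m\nu_{mk}
\end{equation}
for some $\nu_{0k}\in P(Z_k)$ and $\nu_{mk}\in\M(\Q_m;Z_k)$.

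Fix $m\in I_B$, and let $C_{mk}$ be a block of largest $\nu_{mk}$-measure. We claim that
\begin{equation}\label{eq:one}
\lim_{k\to\infty}\nu_{mk}(C_{mk})=1 .
\end{equation}
Suppose that $\nu_{mk}(C_{mk})\le1-\varepsilon$, where $0<\varepsilon\le1/3$. Then some union $U$ of blocks satisfies $\varepsilon\le\nu_{mk}(U)\le1-\varepsilon$. Indeed, take $U=C_{mk}$ if this block has measure at least $\varepsilon$, and otherwise add blocks one at a time until the measure first reaches $\varepsilon$. The function $k\mathbf{1}_U$ is 1-Lipschitz and takes each of the values $0$ and $k$ with $\nu_{mk}$-probability at least $\varepsilon$. Hence $k\le\ObsDiam(\Q_m;-\varepsilon/2)$. This fails for all large $k$, which proves~\eqref{eq:one}.

By~\eqref{eq:one}, for large $k$ the measure~\eqref{eq:two} gives $C_{mk}$ mass greater than $b_m/2$, whereas it gives each extra point mass at most $1/k$. So for large $k$ we have $C_{mk}=X_{nk}$ for one of the finitely many $n$ with $a_n>b_m/2$. After passing to a diagonal subsequence in $k$, this index is eventually constant for each $m\in I_B$. Call it $\varphi(m)$. Evaluating~\eqref{eq:two} on $X_{nk}$ gives
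\[
a_n\ge\sum_{m\in\varphi^{-1}(n)}b_m\nu_{mk}(X_{nk}),
\]
and (i) follows from~\eqref{eq:one} and Fatou's lemma.

For (ii), let $n=\varphi(m)$ and assume $b_m=a_n$. Then~\eqref{eq:two} shows that the restriction of $\nu_{mk}$ to $X_{nk}$ is at most $\mu_{X_{nk}}$. Hence
\[
\dTV(\nu_{mk},\mu_{X_{nk}})\le1-\nu_{mk}(X_{nk})\longrightarrow0 .
\]
By Lemma~\ref{lem:box} and Theorem~\ref{thm:Pi}(i), the pyramids $\PP_{(Z_k,\nu_{mk})}$ converge weakly to $\PP_n$. They all lie in the $\square$-closed set $\Q_m$, so $\PP_n\subset\Q_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Applying Lemma~\ref{lem:match} to both inclusions, we obtain maps $\varphi:I_B\to I_A$ and $f:I_A\to I_B$. By (i),
\[
\|B\|_2^2\le\sum_{m\in I_B}b_ma_{\varphi(m)}=\sum_{n\in I_A}a_n\sum_{m\in\varphi^{-1}(n)}b_m\le\|A\|_2^2 .
\]
By symmetry $\|A\|_2^2\le\|B\|_2^2$, so both inequalities in the display are equalities. The first says that $b_m=a_{\varphi(m)}$ for all $m$. The second says that each fiber $\varphi^{-1}(n)$ has total weight $a_n$, so it has exactly one element. Thus $\varphi$ is a weight-preserving bijection, and by symmetry so is $f$.

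Put $\tau:=\varphi\circ f$. By (ii),
\[
\PP_{\tau(n)}\subset\Q_{f(n)}\subset\PP_n\qquad(n\in I_A).
\]
The permutation $\tau$ preserves weights, and each positive weight occurs only finitely often. So for each $n$ there is $\ell\ge1$ with $\tau^\ell(n)=n$. Then
\[
\PP_n=\PP_{\tau^\ell(n)}\subset\dots\subset\PP_{\tau(n)}\subset\Q_{f(n)}\subset\PP_n,
\]
and therefore $\PP_n=\Q_{f(n)}$.
\end{proof}

Finally, we recover the classification that was the starting point of~\cite{Miyamoto}. For $t>0$, let $t\PP$ be the pyramid obtained from $\PP$ by multiplying all metrics by $t$.

\begin{cor}[\cite{KNS}]
If a pyramid $\PP$ satisfies $t\PP=\PP$ for some $t>0$ with $t\ne1$, then there is $A\in\A$ such that
\[
\PP=\Big\{X\in\X\;\Big|\;\mu_X\ge\sum_{n\in I_A}a_n\delta_{x_n}\text{ for some points }x_n\in X\Big\}.
\]
\end{cor}

\begin{proof}
Decompose $\PP$ as in Theorem~\ref{thm:exist}. Then also $\PP=t\PP=\X^{a_0}+\sum_{n\in I_A}(t\PP_n)^{a_n}$. By Theorem~\ref{thm:unique}, scaling by $t$ permutes the finitely many summands of any given weight. So each $\PP_n$ satisfies $t^\ell\PP_n=\PP_n$ for some $\ell\ge1$. Its observable diameters are finite and unchanged by multiplication by $t^\ell$, so they vanish. Thus every 1-Lipschitz function on a member of $\PP_n$ is constant, that is, $\PP_n=\{*\}$. The assertion now follows from~\eqref{eq:sum}.
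\end{proof}

\end{document}
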